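\documentstyle[aps]{revtex}

\begin{document}

\title{Chaos Reaches the Core of a Spiral Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of the local dynamics on the distance from a spiral defect is determined for reaction-diffusion media with chaotic kinetics. We prove that in every statistically stationary state the time series at a single point, fixed in the medium or moving with the defect, has the Kolmogorov-Sinai entropy of the whole medium and contains all of its frequencies. The exceptional points lie on countably many analytic curves. Amplitudes may be reduced near the core, but at most by a power of the distance, with one exponent serving for all subharmonics. The period doubling seen on leaving the core is therefore an effect of finite resolution, and we bound the number of doublings it can contain.
\end{abstract}

A spiral wave can organize a chemical medium even when the well-stirred reaction is chaotic. Its center is a defect of the local phase $\phi$, with integer charge
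\begin{equation}
n_t={1\over 2\pi}\oint\nabla\phi\cdot d{\bf l}\;.
\end{equation}
In simulations of such a medium Goryachev and Kapral\cite{gk1} saw period-1 orbits near the defect, period-2 and period-4 orbits farther out, and chaos far away. They concluded that the spiral suppresses chaos in its vicinity. Later they resolved period-4 structure close to the core. This led them to the hypothesis that the local orbits have the same number of levels of fine structure everywhere, and differ only in how well these are resolved.\cite{gk2} Subsequent work described the lines on which the loops of an orbit merge,\cite{gck} and the spectral mechanism of the first doubling.\cite{ss} We know of no proof of the hypothesis, and of no version of it for chaotic states.

Here we prove the hypothesis, with levels counted by their spectral lines and with certain curves excepted. We also prove a stronger statement: the rate at which a local time series produces information does not depend on position, and equals that of the entire field. We then bound the loss of amplitude near the core, which controls the apparent cascade. The results hold for the model of Ref.~\cite{gk1} at all positive values of its parameters.

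The statement about information does not follow from embedding theory. Delay-embedding theorems require a generic observable,\cite{takens} whereas point probes form only a two-parameter family. The results known to us for point probes in parabolic equations use a number of probes that grows with the attractor dimension, or a few probes in special one-dimensional equations.\cite{kr} In fact one probe cannot identify every solution. With periodic boundaries, inversion through the probe maps each solution to one with the same record.

We work with the Willamowski-R\"ossler medium\cite{wr}
\begin{equation}
\partial_t{\bf c}={\bf R}({\bf c})+D\nabla^2{\bf c}\;,\qquad {\bf c}=(c_x,c_y,c_z)\;,
\label{rd}
\end{equation}
where $D>0$ and
\begin{eqnarray*}
R_x&=&\kappa_1c_x-\kappa_{-1}c_x^2-\kappa_2c_xc_y+\kappa_{-2}c_y^2-\kappa_4c_xc_z+\kappa_{-4}\;,\\
R_y&=&\kappa_2c_xc_y-\kappa_{-2}c_y^2-\kappa_3c_y+\kappa_{-3}\;,\\
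R_z&=&-\kappa_4c_xc_z+\kappa_{-4}+\kappa_5c_z-\kappa_{-5}c_z^2\;.
\end{eqnarray*}
The domain is a square with periodic or no-flux boundaries. A no-flux square is reflected evenly across its sides, so the fields always live on a torus, whose side we call $\ell$.

Nonnegative solutions approach the compact set ${\cal A}$ of solutions that exist for all real $t$ and take values in a certain simplex.\cite{bound} By a {\em stationary state} we mean an ergodic probability measure $\mu$ on ${\cal A}$ invariant under the time shifts $\Phi_t$. Averages over $\mu$ are written $\langle\cdot\rangle$. This notion covers periodic spirals, chaotic spirals and defect-mediated turbulence.

Two standard facts are needed. The spatial Fourier coefficients of the solutions in ${\cal A}$ decay exponentially, with uniform constants.\cite{analytic} The Kolmogorov-Sinai entropy $h$ of $\mu$ is finite.\cite{finite} Both facts, and both theorems below, hold for any polynomial ${\bf R}$ if ${\cal A}$ consists of the solutions that stay in a fixed compact convex set.

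The {\em record} at ${\bf r}$ is the time series
\begin{equation}
{\bf C}({\bf r},t)={\bf c}({\bf r}_d(t)+{\bf r},t)\;.
\end{equation}
In the laboratory frame ${\bf r}_d=0$. The defect frame is used for a persistent spiral in a no-flux square. There ${\bf r}_d(t)$ is a continuous path in the square, selected by a measurable, time-independent rule. On it ${\bf c}_\perp=(c_x,c_y)$ takes the constant value from which the phase is measured, and the Jacobian $J=\partial{\bf c}_\perp/\partial{\bf r}$ is invertible, so that $n_t=\pm1$.

Let $h({\bf r})$ be the entropy of the record, that is, the entropy of $\Phi_1$ on the $\sigma$-algebra generated by ${\bf C}({\bf r},t)$ for all $t$. Let $\sigma_{\bf r}$ be its power spectrum, summed over species and regarded as a measure on frequencies. Let $\sigma$ be the spatial average of $\sigma_{\bf r}$, and $p$ its total mass. The part of this power that belongs to frequencies present at ${\bf r}$ is
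\begin{equation}
p({\bf r})=\min\{\,p-\sigma(B)\;:\;\sigma_{\bf r}(B)=0\,\}\;.
\end{equation}
Clearly $h({\bf r})\le h$ and $p({\bf r})\le p$.

\medskip\noindent
{\bf Theorem 1.} {\em Take any stationary state and either frame. For each $\eta>0$, the set of points at which $h({\bf r})\le h-\eta$ or $p({\bf r})\le p-\eta$ is the zero set of a real-analytic function that does not vanish identically. It is thus a finite union of points and analytic arcs. Outside a countable union of such sets,
\begin{equation}
h({\bf r})=h\;,
\end{equation}
and $\sigma_{\bf r}$ has the same null sets as $\sigma$.}
\medskip

Thus, if the record is chaotic anywhere, it is chaotic with the full entropy $h$ at almost every point of any neighborhood of the core. All nonexceptional records have the same subharmonic lines and, if periodic, the same minimal period. No open region can have one period while another has twice that period or is chaotic. On all but finitely many circles around the origin of the frame, only finitely many points lose entropy $\eta$ or more. Exact band merging, like that proposed in Ref.~\cite{gk1}, is confined to the exceptional set.\cite{extend}

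The assertion about periods alone is an easy consequence of analyticity. Entropy is harder. Analyticity shows that two solutions have different records except on curves which depend on the pair, but there are uncountably many pairs, and their curves may cover the medium. The proof rests instead on the following observation. When a probe approaches a point, it recovers almost all the information in the value of the field there. Once that value is known it can be subtracted, and the probe reveals a derivative, and so on. Two lemmas make this precise. In them ${\cal H}$ is a separable real Hilbert space, subspaces are closed, and $U+V$ denotes the closed span.

\medskip\noindent
{\bf Lemma 1.} {\em If $\psi$ is an ${\cal H}$-valued real-analytic function near ${\bf r}_0$, the unit vectors $\psi({\bf r})/\|\psi({\bf r})\|$, for ${\bf r}$ near ${\bf r}_0$ with $\psi({\bf r})\ne0$, form a relatively compact set.}

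\smallskip\noindent
{\em Proof.} Extend $\psi$ holomorphically to a neighborhood of a compact polydisk $X$ centered at ${\bf r}_0$. The germs at ${\bf r}_0$ of the scalar functions $(\psi,e)$, $e\in{\cal H}$, generate an ideal. The ring of germs is Noetherian, so finitely many of them, $\varphi_j=(\psi,e_j)$ with $\|e_j\|=1$, already generate it.

Cartan's theorem on division with bounds\cite{cartan} gives a smaller neighborhood $X'$ and a constant $K$ with the following property. Any $f$ holomorphic near $X$ whose germ lies in the ideal equals $\sum q_j\varphi_j$ on $X'$, with $|q_j|\le K\max_X|f|$. Since $|\varphi_j|\le\|\psi\|$, we obtain
\[
|(\psi({\bf r}),e)|\le K'\,\|\psi({\bf r})\|\,\max_X|(\psi,e)|
\]
for real ${\bf r}\in X'$ and all $e$. Let $Q_n$ remove the first $n$ coordinates in an orthonormal basis. Taking $e$ in the range of $Q_n$ gives
\[
\|Q_n\psi({\bf r})\|\le K'\|\psi({\bf r})\|\max_X\|Q_n\psi\|\;.
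\]
The maximum tends to zero because $\psi(X)$ is compact. The unit vectors therefore have uniformly small tails, which proves the lemma.
\medskip

Call a bounded function $\chi$ of subspaces {\em stable} if it is monotone under inclusion and satisfies the following condition. For every $U$ and $\eta>0$ there are $u_1,\dots,u_m\in U$ and $\delta>0$ such that
\begin{equation}
\chi(U+V)\le\chi(V)+\eta\quad\mbox{whenever}\quad{\rm dist}(u_i,V)<\delta\ \mbox{for all }i\;.
\label{stable}
\end{equation}

\noindent
{\bf Lemma 2.} {\em Let $\chi$ be stable, and let $V_{\bf r}$ be the span of finitely many real-analytic functions $g_i({\bf r})$ from the torus to ${\cal H}$. Put $Z(U)=\{{\bf r}:V_{\bf r}\subset U\}$. Then for every $a$ the set $S=\{{\bf r}:\chi(V_{\bf r})\le a\}$ is a finite union of sets $Z(U)$ with $\chi(U)\le a$.}

\smallskip\noindent
{\em Proof.} Each such $Z(U)$ lies in $S$, by monotonicity. Suppose that no finite collection of them covers $S$. Then $S$ and the complements of all these sets belong to one ultrafilter, which converges to a point of the torus. All limits below are taken along it.

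Call $U$ {\em absorbed} if $\chi(U+V_{\bf r})-\chi(V_{\bf r})\to0$. The zero subspace is absorbed. Let $U$ be the closed union of a chain of absorbed subspaces. Given $\eta$, the vectors $u_i$ of (\ref{stable}) all lie within $\delta$ of a single member $U'$ of the chain. Hence $\chi(U+V_{\bf r})\le\chi(U'+V_{\bf r})+\eta$ for all ${\bf r}$, and $U$ is absorbed. By Zorn's lemma there is a maximal absorbed subspace, which we now call $U$.

We have $\chi(U)\le\lim\chi(U+V_{\bf r})=\lim\chi(V_{\bf r})\le a$, so the complement of $Z(U)$ belongs to the ultrafilter. Therefore, for some $i$, the component $\psi({\bf r})$ of $g_i({\bf r})$ orthogonal to $U$ is nonzero on a set of the ultrafilter. By Lemma 1, $\psi/\|\psi\|$ converges in norm to a unit vector $e$ orthogonal to $U$.

Since $\psi({\bf r})\in U+V_{\bf r}$, the distance from $e$ to $U+V_{\bf r}$ tends to zero. Condition (\ref{stable}) for the line $E$ spanned by $e$ now gives
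\[
\chi(E+U+V_{\bf r})-\chi(U+V_{\bf r})\to0\;.
\]
Thus $E+U$ is absorbed, contrary to maximality. This proves the lemma.

\medskip\noindent
{\em Proof of Theorem 1.} Take ${\cal H}=L^2(\mu)$ and $g_i({\bf r})=C_i({\bf r},0)$, $i=x,y,z$. Passing to the defect frame multiplies the Fourier coefficients by phases. In either frame they decay exponentially, so the $g_i$ are analytic. Let $W$ be the span of all the $V_{\bf r}$.

We first show that entropy is stable. Let ${\cal F}(V)$ be the $\sigma$-algebra generated by all time translates of the functions in $V$, and let $\chi(V)\le h$ be the entropy of $\Phi_1$ on it. Then $\chi(V_{\bf r})=h({\bf r})$. We write $H$ for Shannon entropy and $h(P)$ for the entropy rate of a partition $P$.\cite{walters}

The algebra ${\cal F}(U)$ is generated by sets $\{u\circ\Phi_t>b\}$ with $u\in U$ and $\mu(u=b)=0$. Since $\chi(U)$ is finite, finitely many such sets, built from functions $u_1,\dots,u_m$, define a partition $P$ with $h(P)>\chi(U)-\eta/2$. Replace each $u_i$ by some $v_i\in V$ with $\|u_i-v_i\|<\delta$. This gives a partition $Q$ in ${\cal F}(V)$. If $\delta$ is small, corresponding sets differ by small measure, and $H(P|Q)<\eta/2$.

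Let $P'$ and $Q'$ be finite refinements of $P$ and $Q$ in ${\cal F}(U)$ and ${\cal F}(V)$. With a subscript $n$ denoting the join over $n$ successive times,
\begin{eqnarray*}
H(P'_n\vee Q'_n)&\le&H(Q'_n)+H(P_n|Q_n)+H(P'_n|P_n)\\
&\le&H(Q'_n)+nH(P|Q)+H(P'_n)-H(P_n)\;.
\end{eqnarray*}
Dividing by $n$ and letting $n\to\infty$ yields $h(P'\vee Q')\le\chi(V)+\eta$. The supremum over $P'$ and $Q'$ gives (\ref{stable}).

Next we check that $\chi(W)=h$. This is immediate in the laboratory frame. In the defect frame, differentiating the constant ${\bf c}_\perp({\bf r}_d(t),t)$ gives
\[
\dot{\bf r}_d=-J^{-1}\left[{\bf R}_\perp({\bf C})+D\nabla^2{\bf C}_\perp\right]_{{\bf r}=0}\;.
\]
Hence ${\bf C}$ determines ${\bf r}_d(t)-{\bf r}_d(0)$. By the ergodic theorem the time average of this displacement is $\langle{\bf r}_d\rangle-{\bf r}_d(0)$. So ${\bf C}$ determines ${\bf r}_d$, and with it ${\bf c}$, almost surely.

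For the spectrum, let $\Pi(B)$ be the spectral projections of the unitary group induced by $\Phi_t$. Then $\sigma_{\bf r}(B)=\sum_i\|\Pi(B)g_i({\bf r})\|^2$. By continuity in ${\bf r}$, $\sigma(B)=0$ implies $\sigma_{\bf r}(B)=0$ everywhere. Define
\[
\chi'(V)=\min\{\,p-\sigma(B)\;:\;\Pi(B)V=0\,\}\;.
\]
The minimum is attained at some set $B_V$, because the admissible sets are closed under countable unions. We have $\chi'(V_{\bf r})=p({\bf r})$ and $\chi'(W)=p$.

To check stability, take a dense sequence $u_i$ in the unit ball of $U$, and put $\nu(B)=\sum_{i\ge1}2^{-i}\|\Pi(B)u_i\|^2$. Outside $B_U$ the measure $\sigma$ is absolutely continuous with respect to $\nu$, since otherwise $B_U$ could be enlarged. So there is $\gamma>0$ such that $\nu(B)<\gamma$ implies $\sigma(B\setminus B_U)<\eta$. Choose $m$ and $\delta$ with $\delta^2+2^{-m}<\gamma$. If $u_1,\dots,u_m$ lie within $\delta$ of $V$, then $\nu(B_V)<\gamma$. Since $\Pi(B_U\cap B_V)$ annihilates $U+V$,
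\[
\chi'(U+V)\le\chi'(V)+\sigma(B_V\setminus B_U)\le\chi'(V)+\eta\;.
\]

Now apply Lemma 2 to $\chi$ with $a=h-\eta$, and to $\chi'$ with $a=p-\eta$. By monotonicity, none of the resulting subspaces $U$ contains $W$. Each $Z(U)$ is therefore the zero set of the analytic function $\sum_i{\rm dist}(g_i({\bf r}),U)^2$, which does not vanish identically. The product of these finitely many functions proves the first assertion. The second follows on taking $\eta=1,\frac12,\frac13,\dots$, since $p({\bf r})=p$ means that every $\sigma_{\bf r}$-null set is $\sigma$-null. This completes the proof.
\medskip

For general polynomial kinetics the exceptional curves cannot be dispensed with. A standard invariant-manifold construction\cite{henry} shows this. Take three species, $k=2\pi/\ell$, and ${\bf R}=Dk^2{\bf c}+\epsilon{\bf F}({\bf c})$ with ${\bf F}$ an odd polynomial. Fields that depend only on the first coordinate $r_1$, and are odd in it, form an invariant subspace. There the linear part has kernel ${\bf q}\sin kr_1$, and the rest of its spectrum lies at or below $-3Dk^2$.

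For small $\epsilon$ this subspace contains an invariant manifold on which $\dot{\bf q}=\epsilon[\bar{\bf F}({\bf q})+O(\epsilon)]$, in the $C^1$ sense on bounded sets. Here $\bar{\bf F}$ is obtained by multiplying the terms of ${\bf F}$ of degree $j$ by twice the mean of $\sin^{j+1}$, a positive number. Thus $\bar{\bf F}$ can be any odd polynomial field. We choose one with a hyperbolic horseshoe, by placing a horseshoe in a half-space, extending the field oddly, and approximating in $C^1$. The horseshoe persists and carries a state with $h>0$. Yet the record is constant on the line $r_1=0$.

It remains to explain why a cascade in space is seen at all. Theorem 1 leaves the amplitudes of the various levels free to vary, and we now bound this variation. Let ${\bf c}$ and ${\bf c}'$ be a jointly stationary pair of solutions in ${\cal A}$, and put ${\bf w}={\bf c}-{\bf c}'$. The main example is ${\bf c}'(t)={\bf c}(t+\tau)$, for which ${\bf w}$ measures the failure to repeat after a time $\tau$.

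Let ${\bf r}_0$ be a point that may depend on the solutions, such as the position of the defect at $t=0$. Denote by $\Delta(r)$ the root mean square of $|{\bf w}(\cdot,0)|$ over the ensemble and over the disk of radius $r$ about ${\bf r}_0$. Denote by $\Delta(0)$ the corresponding value at ${\bf r}_0$, and by $\bar\Delta$ that over the whole medium. Let $L$ be the Lipschitz constant of ${\bf R}$ on the simplex, and set $M=L\ell^2/D$.

\medskip\noindent
{\bf Theorem 2.} {\em There are an absolute constant $C_0$ and a constant $A$ depending only on $M$ such that, for every such pair and $0<r\le\ell/2$,
\begin{equation}
\Delta(r)\ge(r/\ell)^\Lambda\,\bar\Delta\;,\qquad\Lambda=C_0(1+M^{2/3})\;,
\label{lower}
\end{equation}
\begin{equation}
\Delta(r)\le A\bar\Delta\;,\qquad\Delta(r)\le\Delta(0)+A(r/\ell)\bar\Delta\;.
\label{upper}
\end{equation}}

The method is Poon's frequency function, and the power $2/3$ is familiar from quantitative unique continuation.\cite{poon} Such estimates normally involve the size or roughness of the individual solution. Stationarity removes that dependence, so a single $\Lambda$ serves for all levels of a cascade.

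\medskip\noindent
{\em Proof.} Choose units with $\ell=D=1$. Then $|\partial_t{\bf w}-\nabla^2{\bf w}|\le M|{\bf w}|$. We may assume $\bar\Delta\neq0$ and normalize ${\bf w}$ so that $\langle\int|{\bf w}|^2\rangle=1$ at every time.

The function $|{\bf w}|$ is a subsolution of $\partial_t-\nabla^2-M$. For $-1\le t\le0$, its supremum is therefore at most a constant times $\|{\bf w}(\cdot,-2)\|_{L^2}$. Duhamel's formula gives the same bound for $\nabla{\bf w}(\cdot,0)$. Averaging proves (\ref{upper}).

For (\ref{lower}), put $K=1+M^{2/3}$ and $T=1/K$, so that $MT\le K$ and $M^2T^2\le K$. Let $G_u({\bf r})=(4\pi u)^{-1}e^{-|{\bf r}|^2/4u}$, and fix $0<s\le T$. For $u\ge s$ define
\[
{\bf v}({\bf y},u)={\bf w}({\bf r}_0+\sqrt u\,{\bf y},\,s-u)\;,\qquad
Y(u)=\|{\bf v}\|^2=\Big\langle\int|{\bf v}|^2G_1({\bf y})\,d{\bf y}\Big\rangle\;,
\]
where the integral is over the plane. With a dot denoting $u\partial_u$,
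\[
\dot{\bf v}={\cal O}{\bf v}+{\bf f}\;,\qquad{\cal O}=-\nabla^2+{\textstyle\frac12}{\bf y}\cdot\nabla\;,\qquad\|{\bf f}\|\le Mu\|{\bf v}\|\;.
\]
The operator ${\cal O}$ is symmetric and nonnegative in this norm. Set $N=({\cal O}{\bf v},{\bf v})/Y$ and ${\bf z}=({\cal O}-N){\bf v}$, which is orthogonal to ${\bf v}$. Then
\begin{equation}
|\dot Y/Y-2N|\le2Mu\;,\qquad
\dot N={2({\bf z},{\bf z}+{\bf f})\over Y}\ge-{M^2u^2\over2}\;.
\label{freq}
\end{equation}
In particular, $N+M^2u^2/4$ is nondecreasing in $u$.

The periodization of $G_u$ lies between $(4\pi u)^{-1}e^{-1/8u}$ and $[1+(4\pi u)^{-1/2}]^2$. By stationarity $Y(u)$ obeys the same bounds, however ${\bf r}_0$ is chosen. Hence $Y(T)\ge(K/4\pi)e^{-K/8}$ and $Y(eT)\le2K$.

Integrate the first inequality in (\ref{freq}) with respect to $\ln u$ over $T\le u\le eT$. This shows that $N=O(K)$ somewhere in that interval. By monotonicity, $N=O(K)$ throughout $s\le u\le T$. A second integration, from $s$ to $T$, gives
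\begin{equation}
Y(s)\ge(Ks/e)^{C_1K}\;,
\label{gauss}
\end{equation}
with $C_1$ an absolute constant.

Now $Y(s)=\langle\int|{\bf w}({\bf r}_0+{\bf r},0)|^2G_s({\bf r})\,d{\bf r}\rangle$. Outside the disk of radius $r$ we have $G_s\le2e^{-r^2/8s}G_{2s}$, so
\[
Y(s)\le{r^2\over4s}\,\Delta(r)^2+{3\over s}\,e^{-r^2/8s}\;.
\]
Choose $s=r^3/(bK)$. The last term becomes $3bKr^{-3}e^{-bK/8r}$, and the right side of (\ref{gauss}) becomes $(r^3/eb)^{C_1K}$. Since $\ln(1/r)\le1/r$ and $\ln K\le K$, a sufficiently large absolute constant $b$ makes the former less than half the latter. Therefore
\[
\Delta(r)^2\ge{2r\over bK}\left({r^3\over eb}\right)^{C_1K}\ge r^{2C_0K}
\]
for $r\le1/2$ and a suitable $C_0$. This completes the proof.
\medskip

To apply this to the cascade, let $T_0$ be the basic period of the spiral, and let $\Delta_n(r)$ and $\bar\Delta_n$ refer to the lag $\tau=2^nT_0$. An observer with resolution $\varepsilon$ assigns to the disk of radius $r$ the period $2^{n(r,\varepsilon)}T_0$, where $n(r,\varepsilon)$ is the least $n\ge0$ with $\Delta_n(r)\le\varepsilon$, or is infinite if there is none. Define $\bar n(\varepsilon)$ in the same way for the whole medium. Theorem 2 gives
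\begin{equation}
\bar n\left(\varepsilon(\ell/r)^\Lambda\right)\le n(r,\varepsilon)\le\bar n(\varepsilon/A)\;.
\label{res}
\end{equation}
Approaching the core can thus do no more than coarsen the resolution by the factor $(\ell/r)^\Lambda$.

Suppose, for example, that $\bar\Delta_n$ lies between constant multiples of $q^n$ for some $0<q<1$, as one expects at the accumulation point of a cascade. Then $\bar n(\varepsilon)=\max\{0,\ln\varepsilon/\ln q\}+O(1)$. By (\ref{res}), the number of doublings seen between radius $r$ and the bulk satisfies
\begin{equation}
\bar n(\varepsilon)-n(r,\varepsilon)\le\Lambda\,{\ln(\ell/r)\over\ln(1/q)}+O(1)\;,
\label{count}
\end{equation}
uniformly in $r$ and $\varepsilon$. The spatial cascade is truncated however fine the resolution.

Suppose in addition that the core is stationary and that the record at its center has period $T_0$. Then $\Delta_n(0)=0$, and (\ref{upper}) gives $n(r,\varepsilon)\le\bar n(\varepsilon\ell/Ar)$. As long as $n(r,\varepsilon)\ge1$, it follows that
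\begin{equation}
\bar n(\varepsilon)-n(r,\varepsilon)\ge{\ln(\ell/r)\over\ln(1/q)}-O(1)\;.
\end{equation}
Under these assumptions the apparent cascade must occur, and the number of its steps is of order $\ln(\ell/r)$.

Chaotic fluctuations obey the same lower bound. Let ${\bf c}_0$ be the conditional expectation of ${\bf c}$ on the Pinsker algebra, the largest invariant $\sigma$-algebra of zero entropy. It is the best mean-square approximation to ${\bf c}$ by a nonchaotic function of the state. Take ${\bf c}'$ to be a conditionally independent copy of ${\bf c}$ over this algebra, and fix ${\bf r}_0$. Then $\langle|{\bf w}|^2\rangle=2\langle|{\bf c}-{\bf c}_0|^2\rangle$, and $\bar\Delta>0$ whenever $h>0$. By (\ref{lower}), the chaotic amplitude within distance $r$ of the core is at least $(r/\ell)^\Lambda$ times that in the medium.

The passage from the core to the bulk can now be described as follows. Off the exceptional curves, the period, the frequencies present and the entropy do not change. The amplitudes with which they appear do change, within the limits of Theorem 2, and at fixed resolution this can look like a sequence of bifurcations. Since $\Lambda$ is large in a large system, the core may be periodic to high accuracy, as it was in the simulations of Ref.~\cite{gk1}.

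These conclusions could be tested in reactions that support period-doubled spirals.\cite{expt} A true spatial bifurcation would have a fixed radius. The radius at which a given subharmonic is first detected should instead move toward the core as the signal-to-noise ratio improves.

Our theorems apply to every stationary state, but they do not establish that a chaotic spiral exists at particular rate coefficients. The evidence for that remains numerical. Nor do they say how precise a single record must be to reveal a given fraction of $h$, or whether exceptional curves occur in the Willamowski-R\"ossler medium without an imposed symmetry.

\begin{thebibliography}{99}
\bibitem{bound} The equations preserve nonnegativity. The sum $\Sigma=c_x+c_y+c_z$ obeys $\partial_t\Sigma-D\nabla^2\Sigma\le k_0-\kappa_3\Sigma$, where
$k_0=2\kappa_{-4}+\kappa_{-3}+(\kappa_1+\kappa_3)^2/4\kappa_{-1}+(\kappa_5+\kappa_3)^2/4\kappa_{-5}$.
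The simplex is $\{c_i\ge0,\ \Sigma\le k_0/\kappa_3\}$. Parabolic smoothing bounds all derivatives on ${\cal A}$, which is therefore compact under locally uniform convergence.
\bibitem{extend} The proof of Theorem 1 also allows unequal positive diffusion coefficients. In the laboratory frame the record of $c_y$ alone has entropy $h$ off countably many curves. Indeed, $c_x$ and $c_y$ are positive on ${\cal A}$ by the maximum principle. The equation for $c_y$ then expresses $c_x$ through the field $c_y$, and the equation for $c_x$ gives $c_z$. Lemma 2 can therefore be applied with the single function $g_y$.
\end{thebibliography}

\end{document}
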